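\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\ins}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[Genus one singularities via duality]{Genus one singularities in mean curvature flow via duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chu and Sun proved that if a path of tori in $\R^3$ joins one whose inward neck pinches under mean curvature flow to one whose outward neck pinches, then the flow of some torus on the path has a singularity other than a multiplicity one cylinder or sphere. We give a short proof. If only cylinders and spheres occur, the spacetime track is a topological $3$-manifold, and duality shows that its complement has first homology $\Z$. Hence exactly one of the two necks pinches. The same computation gives a version of the theorem in every genus.
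\end{abstract}

\maketitle

\section{Introduction}\label{sect_intro}

A closed surface in $\R^3$ moving by mean curvature flow (MCF) becomes singular in finite time. By Huisken's monotonicity formula \cite{Hui90}, its singularities are modeled on self-shrinkers. The simplest models are the round sphere and cylinder, and Brendle \cite{Bre16} showed that there are no other nonflat embedded ones of genus zero. It is hard to find conditions on the initial data that force a different model to appear. Chu and Sun \cite{CS25} found such a condition for one-parameter families of tori, and the purpose of this paper is to give a short proof of their theorem.

The picture behind it is as follows. A torus can lose its handle in two ways: its tube can pinch off, or its hole can close up. If the first happens at one end of a family and the second at the other, then both should happen for some torus in between, and cylinders and spheres should not be able to account for that. The two kinds of pinching are made precise in Definition \ref{defn_pinch}.

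\begin{thm}[{Chu--Sun \cite[Theorem 1.1]{CS25}}]\label{thm_main}
Consider a smooth family $\{M^s\}_{s\in[0,1]}$ of embedded tori in $\R^3$. Assume that the inward neck of $M^0$ and the outward neck of $M^1$ pinch under MCF. Then, for some $s_0\in[0,1]$, the MCF of $M^{s_0}$ has a singularity that is neither multiplicity one cylindrical nor multiplicity one spherical.
\end{thm}

As in \cite{CS25}, MCF means the level set flow, which continues past singular times. When the tori have entropy below $2$, the singularity is modeled on a genus one shrinker \cite[Corollary 1.2]{CS25}. Chu and Sun report that Edelen and White had also discussed the interpolation idea. Hoffman, Mart\'in and White \cite{HMW25} have since used the flow to produce many symmetric shrinkers.

Chu and Sun point out that the direct analogue of Theorem \ref{thm_main} fails in genus two, and they ask for a generalization to higher genus. Our proof yields one, in which a single homology class is followed along the family.

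\begin{thm}\label{thm_higher}
Consider a smooth family $\{M^s\}_{s\in[0,1]}$ of closed, connected, embedded surfaces in $\R^3$, of any genus. Let $c_0\in H_1(\R^3\setminus M^s)$ be a class carried along the family. If $c_0$ terminates under the MCF of $M^0$ but not under that of $M^1$, then the conclusion of Theorem \ref{thm_main} holds.
\end{thm}

\subsection{Main ideas: Homology of the spacetime complement}

Let $\{M(t)\}_{t\ge0}$ be the level set flow of a closed surface, and let $\cM\subset\R^3\times[0,\infty)$ be its spacetime track. Put
\[
W=(\R^3\times[0,\infty))\setminus\cM,\qquad W[0,T]=W\cap\{t\le T\},
\]
and identify $W(t)=\R^3\setminus M(t)$ with the slice of $W$ at time $t$. Homology and cohomology have coefficients in $\Z$. The following notions are due to Chu and Sun.

\begin{defn}\label{defn_pinch}
A class $c\in H_1(W(t))$ \emph{descends} from $c_0\in H_1(W(0))$ if the two have the same image in $H_1(W[0,t])$. The class $c_0$ \emph{terminates} if the set of times at which some class descends from it is bounded.

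When $M(0)$ is a torus, let $a_0$ and $b_0$ generate the first homology groups of its inside and its outside, both of which are infinite cyclic. The \emph{inward neck pinches} if $a_0$ terminates, and the \emph{outward neck pinches} if $b_0$ terminates.
\end{defn}

The heart of Theorem \ref{thm_main} is that exactly one of $a_0,b_0$ terminates when all singularities are cylindrical or spherical. In \cite{CS25} this is proved by locating a singular point at which the class breaks and then following loops through that neck. We look only at the whole of $W$. A class terminates exactly when it is nonzero in $H_1(W)$, and this group can be computed.

\begin{thm}\label{thm_homology}
Let $M(0)\subset\R^3$ be a closed, connected, smoothly embedded surface of genus $g$ whose MCF has only multiplicity one cylindrical and spherical singularities. Then $H_1(W)\cong\Z^g$.
\end{thm}

Two examples show what is being measured. A thin round torus collapses to a circle, its track is a solid torus, and $H_1(W)\cong\Z$. A self-shrinking torus collapses to a point, its track is a cone over a torus, and $H_1(W)\cong\Z^2$. The second track is not a manifold.

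\subsection{Structure of cylindrical singularities}

The only fact about singularities that we use is that near each cylindrical or spherical one, the flow moves strictly in one direction. This is the mean convex neighborhood theorem of Choi, Haslhofer and Hershkovits \cite{CHH22}, combined with its nonfattening corollary.

The proof in \cite{CS25} relies on this deep theorem too. It also uses the canonical neighborhood theorem \cite{CHHW22}, the structure theory of the singular set \cite{CM16}, a refined description of necks built on these two, and compactness and regularity for Brakke flows. We need none of these further tools, and we quote no result of \cite{CS25} in our proofs.

One-sided motion makes $\cM$ locally the graph of a continuous arrival time. This observation is known: see Hershkovits--White \cite{HW20}. It is also the starting point of Bamler, Schulze and Wang \cite{BSW26}, who smooth the track and bound the Morse indices of the time function by a blow-up argument. Sun, Wang and Xue \cite{SWX25} had earlier given a Morse-theoretic description of the track when the singularities are nondegenerate. For us it is enough that the track is a topological manifold.

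\subsection{Outline of proofs}

Once $\cM$ is a manifold, Alexander and Poincar\'e--Lefschetz duality give $H_1(W)\cong H_1(\cM)$. A theorem of White \cite{Whi95}, valid for all level set flows, gives $H^2(\cM)=0$, and an Euler characteristic count finishes Theorem \ref{thm_homology}. This is a form of the classical ``half lives, half dies'' principle for $3$-manifolds. Duality was applied to mean convex flows by White \cite[\S6]{Whi13}.

For a torus, $H_1(W)\cong\Z$ is the direct sum of the subgroups generated by $a_0$ and $b_0$, so exactly one of these vanishes. Vanishing is an open condition on the initial surface. Theorem \ref{thm_main} then follows from the connectedness of $[0,1]$, as in \cite{CS25}.

\subsection{Organization}

The results we quote are stated in \S\ref{sect_prelim}. In \S\ref{sect_termination} we prove three lemmas about arbitrary level set flows. Theorem \ref{thm_homology} is proved in \S\ref{sect_homology}, and Theorems \ref{thm_main} and \ref{thm_higher} in \S\ref{sect_proof}.

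\section{Preliminaries}\label{sect_prelim}

\subsection{Weak solutions of MCF}\label{sect_weak}

From now on, $M(0)\subset\R^3$ is a closed, connected, smoothly embedded surface. Let $d$ be the signed distance to it, negative inside. The problem
\[
\partial_tu=\Delta u-\frac{D^2u(Du,Du)}{|Du|^2},\qquad u(\cdot,0)=\min\{d,1\}
\]
has a unique continuous viscosity solution on $\R^3\times[0,\infty)$ that equals $1$ outside a compact set. We use the following standard facts \cite{CGG91,ES91,Ilm92}.
\begin{enumerate}
\item[(a)] The level set flow of $M(0)$ is $M(t)=\{u(\cdot,t)=0\}$. It agrees with the classical flow while that exists. In particular, $\cM=\{u=0\}$ is compact, and near $t=0$ it is a smooth collar $M(0)\times[0,\epsilon)$.
\item[(b)] The functions $\max\{u,0\}$ and $\min\{u,0\}$ solve the same equation. Their zero sets $K_\ins(t)=\{u(\cdot,t)\le0\}$ and $K_\out(t)=\{u(\cdot,t)\ge0\}$ are the level set flows of the two closed regions bounded by $M(0)$.
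\item[(c)] If $u'$ is the solution belonging to another initial surface, then the comparison principle gives $\sup|u-u'|\le\sup|u(\cdot,0)-u'(\cdot,0)|$.
\end{enumerate}

The next theorem needs no assumption on the singularities.

\begin{thm}[{White \cite[Theorem 1(ii)]{Whi95}}]\label{thm_white}
For every $T>0$, each loop in $W[0,T]$ is homotopic in $W[0,T]$ to a loop in $W(0)$.
\end{thm}

\subsection{Setting and notations}

The set $W$ is the disjoint union of the relatively open sets $W_\ins=\{u<0\}$ and $W_\out=\{u>0\}$.

For a smooth family $\{M^s\}$, a superscript $s$ marks the objects belonging to the flow of $M^s$. An ambient isotopy extending the family identifies all the groups $H_1(W^s(0))$. Under this identification, a cycle in $W^{s_0}(0)$ represents the same class in $W^s(0)$ for all $s$ near $s_0$.

\subsection{MCF through cylindrical and spherical singularities}

A point of $\cM$ is \emph{regular} if near it $\cM$ is the track of a smooth MCF of embedded surfaces. All other points of $\cM$ are \emph{singularities}. A singularity $(x_0,T)$ is \emph{inward cylindrical} (resp.\ \emph{inward spherical}) if, as $\lambda\to\infty$, the flows
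\[
t\mapsto\lambda\big(K_\ins(T+\lambda^{-2}t)-x_0\big),\qquad t<0,
\]
converge locally smoothly, with multiplicity one, to a round shrinking solid cylinder (resp.\ ball). \emph{Outward} singularities are defined with $K_\out$ in place of $K_\ins$. If every singularity is of one of these four types, $\cM$ is a \emph{MCF through cylindrical and spherical singularities}. This is the hypothesis of Theorem \ref{thm_homology}, and the conclusion of Theorem \ref{thm_main} is that it fails for some $\cM^{s_0}$.

\begin{thm}[{Choi--Haslhofer--Hershkovits \cite[Theorems 1.7 and 1.9]{CHH22}}]\label{thm_chh}
Let $(x_0,T)$ be an inward singularity of a MCF through cylindrical and spherical singularities. Then there is $\delta\in(0,T)$ such that
\[
K_\ins(t_2)\cap B_\delta(x_0)\subset K_\ins(t_1)\setminus M(t_1)\qquad\text{for }T-\delta\le t_1<t_2\le T+\delta.
\]
At an outward singularity the same holds with $K_\out$ in place of $K_\ins$.
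\end{thm}

Theorem 1.7 of \cite{CHH22} states these inclusions with the outer or inner flow in place of $M(t_1)$. Theorem 1.9 there, which builds on \cite{HW20}, shows that under our hypothesis both flows equal the level set flow.

\subsection{Duality}

We use two textbook facts \cite[\S3.3 and the Appendix]{Hat02}.
\begin{enumerate}
\item[(A)] \emph{Alexander duality.} If $Z\subsetneq S^4$ is nonempty, compact and locally contractible, then $\widetilde H_i(S^4\setminus Z)\cong\widetilde H^{3-i}(Z)$.
\item[(P)] \emph{Poincar\'e--Lefschetz duality.} A compact topological $3$-manifold $N$ with boundary has finitely generated homology, and $\chi(\partial N)=2\chi(N)$. The group $H^3(N,\partial N)$ is a sum of one $\Z$ for each orientable component and one $\Z/2$ for each nonorientable component. If $N$ is orientable, then $H^2(N,\partial N)\cong H_1(N)$.
\end{enumerate}

\section{Homology termination}\label{sect_termination}

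In this section the singularities are arbitrary.

\begin{lem}\label{lem_terminate}
A class $c_0\in H_1(W(0))$ terminates if and only if its image in $H_1(W)$ is nonzero.
\end{lem}

\begin{proof}
If the image is zero, a cycle representing $c_0$ bounds a chain in $W$. This chain is compact, so it lies in $W[0,t]$ for all large $t$. For all such $t$ the zero class descends from $c_0$, so $c_0$ does not terminate.

Conversely, if $c_0$ does not terminate, then some $c\in H_1(W(t))$ descends from it at a time $t$ so large that $W(t)=\R^3$. Then $c=0$, so $c_0$ vanishes in $H_1(W)$.
\end{proof}

The next proof uses the same compactness idea as \cite[\S4.3]{CS25}.

\begin{lem}\label{lem_closed}
For a smooth family $\{M^s\}_{s\in[0,1]}$ and a class $c_0$, the set of $s$ for which $c_0$ terminates under $\cM^s$ is closed.
\end{lem}

\begin{proof}
Suppose $c_0$ does not terminate under $\cM^{s_0}$. By Lemma \ref{lem_terminate}, a cycle $\gamma$ representing it bounds a chain $\Gamma$ in $W^{s_0}$. On the compact support of $\Gamma$, the function $|u^{s_0}|$ has a positive minimum. As $s\to s_0$, the initial functions converge uniformly, so $u^s\to u^{s_0}$ uniformly by \S\ref{sect_weak}(c). Hence, for $s$ near $s_0$, the chain $\Gamma$ lies in $W^s$ and $\gamma$ still represents $c_0$. By Lemma \ref{lem_terminate}, $c_0$ does not terminate under $\cM^s$.
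\end{proof}

\begin{lem}\label{lem_white}
The set $W$ has exactly two components, the map $H_1(W(0))\to H_1(W)$ is onto, and $H_1(\R^4\setminus\cM)=0$.
\end{lem}

\begin{proof}
By Theorem \ref{thm_white}, every loop in $W$ is homotopic to one in $W(0)$. This gives the surjectivity. Applied to constant loops, it shows that every component of $W$ meets $W(0)$. Since $u$ has opposite signs on the two components of $W(0)$, the map $H_0(W(0))\to H_0(W)$ is bijective.

Now $\R^4\setminus\cM$ is the union of the manifolds $W$ and $W_-=\{t\le0\}\setminus\cM$ along their common boundary $W(0)$. The set $W_-$ is star-shaped about any point with $t<0$, so the Mayer--Vietoris sequence reads
\[
H_1(W(0))\to H_1(W)\to H_1(\R^4\setminus\cM)\to\widetilde H_0(W(0))\to\widetilde H_0(W).
\]
The first map is onto and the last is injective, so the middle group is zero.
\end{proof}

\section{Homology of MCF through cylindrical and spherical singularities}\label{sect_homology}

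In this section $\cM$ is a MCF through cylindrical and spherical singularities.

\begin{lem}\label{lem_manifold}
The track $\cM$ is a compact topological $3$-manifold with boundary $\partial\cM=M(0)\times\{0\}$.
\end{lem}

\begin{proof}
Near $t=0$ and near regular points, $\cM$ is smooth. Let $(x_0,T)$ be an inward singularity; for an outward one, replace $u$ by $-u$ below. Theorem \ref{thm_chh} says that for $x\in B_\delta(x_0)$ and $T-\delta\le t_1<t_2\le T+\delta$,
\begin{equation}\label{eq_monotone}
u(x,t_2)\le0\quad\Longrightarrow\quad u(x,t_1)<0.
\end{equation}
As $u(x_0,T)=0$, this forces $u(x_0,T-\delta)<0<u(x_0,T+\delta)$. By continuity, the same inequalities hold for all $x$ in an open ball $B\subset B_\delta(x_0)$ around $x_0$.

For each $x\in B$, the function $u(x,\cdot)$ therefore has a zero $w(x)\in(T-\delta,T+\delta)$. By \eqref{eq_monotone}, it has no other zero in $[T-\delta,T+\delta]$. If $x_i\to x\in B$, then every limit point of $w(x_i)$ is such a zero and so equals $w(x)$. Thus $w$ is continuous. The neighborhood $\cM\cap(B\times(T-\delta,T+\delta))$ of $(x_0,T)$ in $\cM$ is the graph of $w$, and is homeomorphic to $B$.
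\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_homology}]
We apply Alexander duality twice.

\emph{Step 1: $H_1(W)\cong H_1(\cM)$.} The one-point compactification of the open half-space $\R^3\times(0,\infty)$ is a $4$-sphere. In it, the closure of $\cM\setminus\partial\cM$ is the quotient $\cM/\partial\cM$. This set is locally contractible, since it is a cone near the added point and a manifold elsewhere. Its complement is $W\setminus W(0)$, the interior of the manifold with boundary $W$, which is homotopy equivalent to $W$. So (A) gives
\[
\widetilde H_i(W)\cong\widetilde H^{3-i}(\cM/\partial\cM)\cong H^{3-i}(\cM,\partial\cM).
\]
Take $i=0$. Since $W$ has two components, $H^3(\cM,\partial\cM)\cong\Z$, so $\cM$ is connected and orientable by (P). Taking $i=1$ and using (P) again, we get
\[
H_1(W)\cong H^2(\cM,\partial\cM)\cong H_1(\cM).
\]

\emph{Step 2: $H_1(\cM)\cong\Z^g$.} This time regard $\cM$ as a subset of $S^4=\R^4\cup\{\infty\}$. Removing a point from a $4$-manifold does not change $H_1$, so (A) and Lemma \ref{lem_white} give
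\[
H^2(\cM)\cong H_1(S^4\setminus\cM)\cong H_1(\R^4\setminus\cM)=0.
\]
By the universal coefficient theorem, $H_1(\cM)$ is torsion-free and $H_2(\cM)$ has rank zero. Also $H_3(\cM)=0$, because $\cM$ is connected with nonempty boundary. Hence
\[
1-\operatorname{rank}H_1(\cM)=\chi(\cM)=\tfrac12\chi(M(0))=1-g,
\]
and $H_1(\cM)$ is free abelian of rank $g$.
\end{proof}

\begin{cor}\label{cor_torus}
If $M(0)$ is a torus, then exactly one of $a_0$ and $b_0$ terminates.
\end{cor}

\begin{proof}
By Theorem \ref{thm_homology}, $H_1(W_\ins)\oplus H_1(W_\out)=H_1(W)\cong\Z$, so exactly one of the two summands is nonzero. By Lemma \ref{lem_white}, they are generated by the images of $a_0$ and $b_0$ respectively. Now apply Lemma \ref{lem_terminate}.
\end{proof}

\section{Proof of main theorems}\label{sect_proof}

\subsection{Proof of Theorem \ref{thm_main}}

Assume that every $\cM^s$ is a MCF through cylindrical and spherical singularities. Let $A$ be the set of $s$ for which $a_0$ terminates, and $B$ the set for which $b_0$ terminates. These sets partition $[0,1]$ by Corollary \ref{cor_torus}, and they are closed by Lemma \ref{lem_closed}. By hypothesis, $0\in A$ and $1\in B$. This contradicts the connectedness of $[0,1]$. \qed

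\subsection{Proof of Theorem \ref{thm_higher}}

Again assume that every $\cM^s$ is a MCF through cylindrical and spherical singularities. Let $g$ be the genus, let $G=H_1(W^s(0))\cong\Z^{2g}$, and let $L^s$ be the kernel of $G\to H_1(W^s)$. By Lemma \ref{lem_terminate}, $L^s$ consists of the classes that do not terminate. By Lemma \ref{lem_white} and Theorem \ref{thm_homology}, $G/L^s\cong\Z^g$.

Fix $s_0$. Applying Lemma \ref{lem_closed} to finitely many generators of $L^{s_0}$, we find that $L^{s_0}\subset L^s$ for $s$ near $s_0$. The resulting surjection $G/L^{s_0}\to G/L^s$ is between free abelian groups of the same finite rank, so it is injective, and $L^s=L^{s_0}$. Thus $L^s$ is locally constant and $L^0=L^1$. This contradicts $c_0\in L^1\setminus L^0$. \qed

\end{document}
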